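\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Critical regularity for local rigidity]{Critical regularity for the local rigidity of $\Z\ltimes_\lambda\R$-actions on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An irreducible automorphism of $\T^d$ and the linear flow along one of its eigenvectors generate an affine action of $\Z\ltimes_\lambda\R$. Liu proved that smooth actions which are $C^{42(d+1)}$-close to it are smoothly conjugate to affine ones. We show that $C^d$-closeness is enough. For actions of finite smoothness we show that $d$ is the critical exponent over all irreducible automorphisms, and that for automorphisms of Salem type the critical exponent is $2$.
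\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $A\in GL(d,\Z)$, $d\ge2$, have irreducible characteristic polynomial, and let $v\ne0$ be an eigenvector with real eigenvalue $\lambda$. The automorphism $A$ and the flow along $v$ generate an affine action $\alpha$ of $\Z\ltimes_\lambda\R$ on $\T^d$. More generally, a \emph{$C^r$ action} $\beta=(f,X)$ is given by a $C^r$ diffeomorphism and a $C^r$ vector field with
\[Df\cdot X=\lambda X\circ f .\]
Put $d_r(\alpha,\beta)=\|f-A\|_r+\|X-v\|_r$, where $\|\cdot\|_r$ is the $C^r$ norm. Liu \cite{Liu} proved that if $\beta$ is $C^\infty$ and $d_r(\alpha,\beta)$ is small for $r=42(d+1)$, then $\beta$ is smoothly conjugate to $(A,v^*)$ for a multiple $v^*$ of $v$. We ask how many derivatives are really needed. Two lines of work bear on this question.

The first concerns the flow alone. The vector $v$ is Diophantine with exponent $d-1$. For such vectors, KAM theory linearizes small perturbations up to a constant counterterm, provided that they have slightly more than $d$ derivatives in the H\"older scale. For refinements at this borderline see P\"oschel \cite{Pos} and Paulusch \cite{Pau}; as recalled in \cite{Pau}, class $C^{d-\varepsilon}$ is not enough. Karaliolios \cite{Kar} showed, for smooth perturbations of translations, that no counterterm is needed if one invariant measure has the right rotation vector.

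The second is hyperbolic dynamics. On $\T^2$, Dong and Shi \cite{DS} proved that every locally free $C^r$ action with $r\ge2$ is $C^{r-\varepsilon}$-conjugate to an affine one, and they gave a $C^{1+\text{H\"older}}$ counterexample.

In this paper the diffeomorphism is used to reach the KAM borderline $r=d$ in every dimension, and to go below it. For each of the $d-1$ eigenvalues $\nu\neq\lambda$ put $\chi(\nu)=\log|\nu|/\log|\lambda|$. These numbers sum to $-1$. Let $\chi_{\min}$ and $\chi_{\max}$ be the smallest and largest non-zero values of $|\chi(\nu)|$, and let
\[\chi_*=\max_\nu(-\chi(\nu)),\qquad r_\alpha=1+\frac1{\chi_*},\qquad \rho_d=\frac{d-1+\sqrt{(d-1)^2+4}}2 .\]
Then $r_\alpha\le d$ and $d-1<\rho_d<d-1+\frac1{d-1}\le d$. We say that $\alpha$ is of \emph{Pisot type} if all $\chi(\nu)$ are negative, and of \emph{Salem type} if all but one of them vanish.

\begin{theorem}\label{ThmSmooth}
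Assume one of the following.
\begin{enumerate}
\item $r>\rho_d$. In particular $r=d$ is allowed for every $\alpha$.
\item $r>(1+\chi_{\max})/\chi_{\min}$, and either $A$ is hyperbolic or no $\chi(\nu)$ lies in $(0,1]$. In particular every $r>2$ is allowed for Salem type.
\item $\alpha$ is of Pisot type and $r>\chi_{\max}/\chi_{\min}$.
\end{enumerate}
Then there is $\delta=\delta(\alpha,r)>0$ such that every $C^\infty$ action $\beta=(f,X)$ with $d_r(\alpha,\beta)<\delta$ is $C^\infty$-conjugate to $(A,v^*)$ for a non-zero multiple $v^*$ of $v$.

In case (3) it suffices that $\|f-A\|_r<\delta$ and $X\not\equiv0$. If $r>d$, it suffices that $\|X-v\|_r<\delta$ and that $f$ is homotopic to $A$.
\end{theorem}

The last sentence is what the KAM results above lead one to expect. The main point of the theorem is the range $r\le d$.

Say that $\alpha$ is \emph{rigid in class $C^r$} if every $C^r$ action $\beta$ with $d_r(\alpha,\beta)$ small enough is $C^1$-conjugate to an affine action.

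\begin{theorem}\label{ThmFinite} Let $r>1$.
\begin{enumerate}
\item If $r>\max(r_\alpha,\rho_d)$, or if $\alpha$ is of Salem type and $r>r_\alpha=2$, then $\alpha$ is rigid in class $C^r$.
\item If $r<r_\alpha$, then $\alpha$ is not rigid in class $C^r$.
\item For $d\ge4$, all the actions $\alpha$ on $\T^d$ are rigid in class $C^r$ if and only if $r\ge d$. For $d=2,3$ the same equivalence holds when $r\neq d$.
\end{enumerate}
\end{theorem}

Thus $r_\alpha$ is the exact threshold for Salem type, and also whenever $r_\alpha\ge\rho_d$, which happens for infinitely many $A$ in each dimension. The endpoint $r=d=2$ is covered by \cite{DS}.

The counterexamples in Theorem \ref{ThmFinite} have analytic $f$, but we only obtain finite smoothness for $X$. So they do not show that Theorem \ref{ThmSmooth}(1) is optimal for $C^\infty$ actions. We do not decide whether $r=1$, or any bound independent of $d$, works there for every $A$.

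Our iteration solves no cohomological equation. Each step averages along the current flow, as in Herman \cite{Her}, and then rescales space and time, as in the renormalization of Koch \cite{Koch} and of Khanin, Lopes Dias and Marklof \cite{KLM}. The key observation is that the nonlinear part of $f$ is transformed by the same averaging operator as the vector field. It therefore dies out, and the averaged fields become self-similar under a power of the \emph{linear} map $A$. This controls derivatives in certain eigendirections better than the flow alone can, and an anisotropic rescaling turns that control into a saving of derivatives.

For rigidity of discrete abelian-by-cyclic groups acting on tori, see Wilkinson and Xue \cite{WX} and Hurtado and Xue \cite{HX}.

\section{Preliminaries}

The eigenvalues of $A$ are simple and $|\lambda|\ne1$. Let $\R^d=E_0\oplus\dots\oplus E_p$ be the splitting into minimal invariant subspaces, with $E_0=\R v$, dimensions $d_k\le2$ and projections $\pi_k$. Put $E'=E_1\oplus\dots\oplus E_p$ and $\pi'=\Id-\pi_0$. We use an inner product for which the splitting is orthogonal and $A|_{E_k}$ is a similarity, of ratio $|\lambda|^{\chi_k}$. Thus $\chi_0=1$, and we number the spaces so that $\chi_1=-\chi_*$.

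\begin{lemma}\label{LemNorm}
There is $c>0$ such that $\prod_{k=0}^p\|\ell|_{E_k}\|^{d_k}\ge c$ for every non-zero linear form $\ell$ with integer coefficients. In particular the flow along $v$ is minimal.
\end{lemma}
\begin{proof}
Scale $v$ to have entries in $\Z[\lambda]$. Its Galois conjugates form an eigenbasis of $\mathbb C^d$. Hence $\ell(v)$ is a non-zero algebraic integer, and the product of its conjugates has modulus at least $1$.
\end{proof}

\begin{lemma}\label{LemRot}
Let $(f,X)$ be a $C^1$ action with $f$ homotopic to $A$. Then the flow has an invariant probability measure $\mu$ with $v^*:=\int X\,d\mu\in\R v$. If $v^*\neq0$ and $H_*X=v^*$ for a diffeomorphism $H$ homotopic to $\Id$, then $H$ followed by a translation conjugates $(f,X)$ to $(A,v^*)$.
\end{lemma}
\begin{proof}
The map $f$ preserves the compact convex set of flow-invariant probability measures, so it fixes one of them, $\mu$. Since $f-A$ is periodic,
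\[\lambda v^*=\int Df\cdot X\,d\mu=Av^*+\int D(f-A)\cdot X\,d\mu=Av^*.\]
For the second claim, $HfH^{-1}-A$ is invariant under the minimal flow along $v^*$, hence constant. A translation removes the constant, because $A-\Id$ is invertible.
\end{proof}

Note that $|v^*-v|\le\|X-v\|_0$.

Let $r>1$ be a non-integer and let $g$ be a map on $\R^d$ with $\|g\|_r<\infty$. Let $[g]_k$ be the supremum over $x$ of the $(r-\lfloor r\rfloor)$-H\"older constant of the $\lfloor r\rfloor$-th derivative of $g|_{x+E_k}$. Put
\[\osc g=\sup_{x,y}|g(x)-g(y)|,\qquad \|g\|=\osc g+\sum_{k=0}^p[g]_k .\]
By Bernstein's theorem on separately H\"older functions (see \cite{Kra}), the seminorm $\|g\|$ is equivalent to $\|g-g(0)\|_r$, with constants depending only on $r$ and $d$. The usual H\"older estimates therefore read as follows. If $\|u\|\le1$, then $\|g\circ(\Id+u)\|\le C\|g\|$. If $\|u\|\le1/C$, then $\Id+u$ is a diffeomorphism and $\|(\Id+u)^{-1}-\Id\|\le C\|u\|$. We need a version of the first estimate for one direction at a time.

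\begin{lemma}\label{LemComp}
If $\|u\|\le1$, then $[g\circ(\Id+u)]_k\le C([g]_k+\|u\|\,\|g\|)$.
\end{lemma}
\begin{proof}
We may assume $\|u\|=R^{-r}$ with $R\ge1$. Let $T$ be multiplication by $R$ on $E_k$ and the identity on the other summands. Then $\|T^{-1}u\circ T\|\le1$, so
\[R^r[g\circ(\Id+u)]_k\le\|(g\circ T)\circ(\Id+T^{-1}u\circ T)\|\le C(R^r[g]_k+\|g\|).\qedhere\]
\end{proof}

Let $\zeta(z)=z$ for $0\le z\le1$, and $\zeta(z)=0$ otherwise. The iteration depends on a choice of weights, which will be made in Section \ref{SecWeights}.

\begin{assumption}\label{AssuW}
The number $r>1$ is not an integer, and the weights $a_0>-1$, $a_1,\dots,a_p>0$ and $c_0,\dots,c_p\ge0$ satisfy
\begin{gather*}
\theta:=1-\sum_{k\ge1}d_ka_k>0,\\
\eta:=\min_{i\ge0,\,k\ge1}\big(ra_k-a_i-c_i-\zeta(\chi_i-r\chi_k)\big)>0 .
\end{gather*}
\end{assumption}

\section{Preparatory Steps}

Throughout this section Assumption \ref{AssuW} holds, and $v^*\in\R v$ satisfies $|v^*-v|\le|v|/2$. Let $n$ be an even integer, of either sign, for which $L=\lambda^n$ is large, and put $B=A^n$. Then $B|_{E_k}$ has ratio $L^{\chi_k}$. Constants $C$ depend only on $\alpha$, $r$ and the weights. Constants $C_L$ may also depend on $L$. Neither depends on the step $j$.

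\subsection{Construction of the conjugacies}
Let $Q$ be multiplication by $L^{-a_k}$ on each $E_k$. It commutes with $B$. For $j\ge0$ put
\[\Gamma_j=Q^{-j}\Z^d,\qquad V_j=L^jQ^{-j}v^*=L^{j(1+a_0)}v^*,\qquad \mathcal Rg=Q^{-1}g\circ Q .\]
Note that
\begin{equation}\label{EqScale}
[\pi_i\mathcal Rg]_k=L^{a_i-ra_k}[\pi_ig]_k .
\end{equation}
A \emph{field of level $j$} is a $\Gamma_j$-periodic $C^r$ vector field $Y_j$ which has mean $V_j$ for some invariant probability measure on $\R^d/\Gamma_j$. For such a field $\|\pi_i(Y_j-V_j)\|_r\le C\|\pi_iY_j\|$.

Assume $\|Y_j\|\le1/C$, let $\phi_s$ be the flow of $Y_j$ on $\R^d$, and set
\[H_j=\int_{-1/2}^{1/2}\phi_s\,ds,\qquad \psi_s=\phi_s\circ H_j^{-1},\qquad P_jg=\int_{-1/2}^{1/2}g\circ\psi_s\,ds .\]
Picard iteration in the equation $\phi_s-\Id-sV_j=\int_0^s(Y_j-V_j)\circ\phi_t\,dt$ shows that $H_j$ is a diffeomorphism and that, for $|s|\le1/2$,
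\begin{equation}\label{EqNear}
\|\pi_i(H_j-\Id)\|_r\le C\|\pi_iY_j\|,\qquad \|\psi_s-\Id-sV_j\|_r\le C\|Y_j\| .
\end{equation}
The size of $V_j$ plays no role here, since the norms are translation invariant. Differentiating $H_j$ and $(P_jg)\circ H_j$ along $Y_j$ gives
\begin{equation}\label{EqIdent}
(H_j)_*Y_j=P_jY_j,\qquad D(P_jg)\cdot P_jY_j=g\circ\psi_{1/2}-g\circ\psi_{-1/2}.
\end{equation}

Along with $Y_j$ we carry a map $f_j=B+G_j$, where $G_j$ is $C^r$ and $\Gamma_j$-periodic, which sends the field $Y_j$ to $LP_jY_j$. This means
\begin{equation}\label{EqRel}
L\,(P_jY_j)\circ f_j=BY_j+S_j,\qquad\text{where } S_j:=DG_j\cdot Y_j .
\end{equation}
In particular $S_j$ is of class $C^r$. One step of the iteration is
\begin{equation}\label{EqStep}
Y_{j+1}=L\mathcal RP_jY_j,\qquad G_{j+1}=\mathcal RP_jG_j .
\end{equation}

\begin{lemma}\label{LemRel}
$Y_{j+1}$ is a field of level $j+1$. If \eqref{EqRel} holds for $j$ and $\|Y_{j+1}\|\le1/C$, then \eqref{EqRel} holds for $j+1$.
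\end{lemma}
\begin{proof}
If $\mu$ is $Y_j$-invariant, then $\int P_jY_j\,d(H_j)_*\mu=\int Y_j\,d\mu$. This gives the first claim.

Let $\phi'_s$ be the flow of $P_jY_j$. Then $f_j\circ\phi_s=\phi'_{Ls}\circ f_j$, and $Y_{j+1}$ has the flow $Q^{-1}\phi'_{Ls}Q$. Hence
\[QH_{j+1}Q^{-1}\circ f_j=\int_{-1/2}^{1/2}f_j\circ\phi_s\,ds=(B+P_jG_j)\circ H_j .\]
So $f_{j+1}=H_{j+1}\circ(Q^{-1}f_jH_j^{-1}Q)$. The map in parentheses sends $Y_{j+1}$ to $LY_{j+1}$, and $H_{j+1}$ sends this field to $LP_{j+1}Y_{j+1}$.
\end{proof}

\subsection{The averaging operator}
Put $\kappa=\min(\theta/d,1+a_0)>0$.

\begin{lemma}\label{LemAvg}
For every $\Gamma_j$-periodic $C^r$ map $g$ and every $k$,
\begin{gather}
[P_jg]_k\le C([g]_k+\|Y_j\|\,\|g\|),\label{EqAvg1}\\
\osc P_jg+[P_jg]_0\le C(L^{-\kappa j}+\|Y_j\|)\,\|g\|.\label{EqAvg2}
\end{gather}
\end{lemma}
\begin{proof}
Lemma \ref{LemComp} and \eqref{EqNear} give \eqref{EqAvg1}, and also $\|P_jg\|\le C\|g\|$. By \eqref{EqIdent},
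\begin{equation}\label{EqAlongV}
\partial_{V_j}P_jg=g\circ\psi_{1/2}-g\circ\psi_{-1/2}-D(P_jg)\cdot(P_jY_j-V_j).
\end{equation}
The right side has $C^{r-1}$ norm at most $C\|g\|$. So $[P_jg]_0\le C\|g\|/|V_j|$.

It remains to bound the oscillation, and we may assume that $g$ has zero Lebesgue mean. By \eqref{EqNear}, $P_jg$ differs from $\int_{-1/2}^{1/2}g(\cdot+sV_j)\,ds$ by at most $C\|Y_j\|\,\|g\|$. For $R\ge1$, convolution with a band-limited kernel gives a trigonometric polynomial $g_R$ with $\|g-g_R\|_0\le C\|g\|/R$, whose frequencies satisfy $0<\|\xi\|\le R$. Each frequency has the form $\xi=\ell\circ Q^j$ with $\ell$ an integer form, and $\|\ell|_{E_k}\|\le RL^{ja_k}$. By Lemma \ref{LemNorm},
\[|\xi(V_j)|=L^j|\ell(v^*)|\ge C^{-1}R^{1-d}L^{j\theta}.\]
Bohr's inequality \cite{Bohr} says that a finite exponential sum $q$ on $\R$, all of whose frequencies have modulus at least $\Lambda$, has a primitive bounded by $C\|q\|_0/\Lambda$. Applying it to $s\mapsto g_R(x+sV_j)$, we get
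\[\Big|\int_{-1/2}^{1/2}g(x+sV_j)\,ds\Big|\le C(R^{-1}+R^{d-1}L^{-j\theta})\|g\| .\]
Now take $R=L^{j\theta/d}$.
\end{proof}

\subsection{Inductive lemma}
Define
\[N_j(g)=\sum_{i=0}^pL^{jc_i}\|\pi_ig\|\ge\|g\|,\qquad \epsilon_j=L^{-\kappa j}+\|Y_j\|+\|G_j\| .\]

\begin{lemma}\label{LemInd}
If \eqref{EqRel} holds and $\epsilon_j\le1/C_L$, then
\begin{align}
N_{j+1}(Y_{j+1})&\le(CL^{-\eta}+C_L\epsilon_j)N_j(Y_j)+C_LN_j(S_j),\label{EqY}\\
N_{j+1}(G_{j+1})&\le(CL^{-\eta}+C_L\epsilon_j)N_j(G_j),\label{EqG}\\
N_{j+1}(S_{j+1})&\le C_LN_j(G_j).\label{EqS}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{EqIdent}, $S_{j+1}=L\mathcal R(G_j\circ\psi_{1/2}-G_j\circ\psi_{-1/2})$. This gives \eqref{EqS}.

In the other two inequalities, the parts $\osc$ and $[\cdot]_0$ of the left side are bounded by the terms containing $\epsilon_j$, by \eqref{EqAvg2} applied to each component. For $k\ge1$, \eqref{EqScale} and \eqref{EqAvg1} give
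\[L^{c_i}[\pi_iG_{j+1}]_k\le CL^{c_i+a_i-ra_k}\|\pi_iG_j\|\le CL^{-\eta}\|\pi_iG_j\|,\]
and \eqref{EqG} follows.

For \eqref{EqY}, fix $i\ge0$ and $k\ge1$ and write
\begin{gather*}
y=[\pi_iY_j]_k,\qquad y'=[\pi_iP_jY_j]_k,\\
z=\chi_i-r\chi_k,\qquad e=\epsilon_j\|\pi_iY_j\|+\|\pi_iS_j\|.
\end{gather*}
The $i$-th component of \eqref{EqRel} is
\[L\,\big((\pi_iP_jY_j)\circ B\big)\circ(\Id+B^{-1}G_j)=B\pi_iY_j+\pi_iS_j .\]
Here $[(\pi_iP_jY_j)\circ B]_k=L^{r\chi_k}y'$ and $[B\pi_iY_j]_k=L^{\chi_i}y$. Lemma \ref{LemComp}, applied to $\Id+B^{-1}G_j$ and to its inverse, gives
\begin{equation}\label{EqTwoSided}
L^zy\le CLy'+C_Le,\qquad Ly'\le CL^zy+C_Le .
\end{equation}
Suppose first that $z>1$. By \eqref{EqAvg1} and the first inequality,
\[y'\le Cy+Ce\le CL^{1-z}y'+C_Le .\]
As $L$ is large, this forces $y'\le C_Le$. If $z\le1$, we use the second inequality and $L^z\le L^{\zeta(z)}$. In both cases
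\[Ly'\le CL^{\zeta(z)}\|\pi_iY_j\|+C_Le .\]
By \eqref{EqScale}, $L^{c_i}[\pi_iY_{j+1}]_k\le CL^{-\eta}\|\pi_iY_j\|+C_Le$. Multiplying by $L^{jc_i}$ and summing over $i$ and $k$ gives \eqref{EqY}.
\end{proof}

\section{Proof of Theorem \ref{ThmSmooth}}

The lower bounds on $r$ in Theorem \ref{ThmSmooth} and in Theorem \ref{ThmFinite}(1) are strict. Decreasing $r$ slightly, we may assume that it is not an integer.

\subsection{Convergence of the iteration}
Let Assumption \ref{AssuW} hold, let $\beta=(f,X)$ be a $C^r$ action with $d_r(\alpha,\beta)<\delta$, and take $v^*$ from Lemma \ref{LemRot}. Fix $L$ so that $CL^{-\eta}\le1/8$ in Lemma \ref{LemInd}, and let $K\ge1$ be the constant $C_L$ of that lemma. Fix $j_0$ with $KL^{-\kappa j_0}\le1/16$. We start from
\[Y_{j_0}=L^{j_0}\mathcal R^{j_0}X,\qquad f_{j_0}=H_{j_0}\circ Q^{-j_0}f^nQ^{j_0},\]
which satisfy \eqref{EqRel}. Put
\[\Delta_j=N_j(Y_j)+2KN_j(S_j)+8K^2N_j(G_j).\]
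Then $\Delta_{j_0}\to0$ as $\delta\to0$; for $S_{j_0}$ this follows from \eqref{EqRel}. If $j\ge j_0$ and $K\Delta_j\le1/16$, the factor in parentheses in \eqref{EqY} and \eqref{EqG} is at most $1/4$, so $\Delta_{j+1}\le\Delta_j/2$. By Lemma \ref{LemRel}, for small $\delta$ the iteration continues indefinitely, and
\begin{equation}\label{EqDecay}
N_j(Y_j)\le2^{j_0-j}\Delta_{j_0}.
\end{equation}
Return to the original scale by setting
\begin{gather*}
X_j=L^{-j}\mathcal R^{-j}Y_j,\qquad \hat H_j=Q^jH_jQ^{-j},\\
\mathcal H_{j_0}=\Id,\qquad \mathcal H_{j+1}=\hat H_j\circ\mathcal H_j .
\end{gather*}
The $\mathcal H_j$ are diffeomorphisms of $\T^d$ homotopic to $\Id$, and $(\mathcal H_j)_*X=X_j$. Since $\|L^{-1}Q\|\le1$, we have $X_j\to v^*$ uniformly.

\begin{proposition}\label{PropSmooth}
If $X$ is $C^\infty$, then $\mathcal H_j$ converges in $C^\infty$ to a diffeomorphism $H$ with $H_*X=v^*$.
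\end{proposition}
\begin{proof}
Write $|g|_m=\sup\|D^mg\|$. Fix an integer $m>r$ and put $M_j=\osc Y_j+|Y_j|_m$. Below, $o(1)$ refers to $j\to\infty$. For $|u|_1\le1$, the chain rule and the interpolation inequalities give
\[|g\circ(\Id+u)|_m\le(1+C_m|u|_1)|g|_m+C_m|g|_1|u|_m .\]
With Gronwall's inequality and the tame estimate for inverses \cite{Ham}, this yields $|\psi_s|_m\le C_mM_j$. Since $\|Y_j\|\to0$, the same inequality then gives $|P_jY_j|_m\le(1+o(1))M_j$.

By \eqref{EqAlongV}, $\|\partial_{V_j}P_jY_j\|_{m-1}\le C_mM_j$. As $|V_j|\to\infty$, the derivatives of $P_jY_j$ of order $m$ that involve the direction $E_0$ are $o(1)M_j$. By \eqref{EqAvg2}, so is $\osc P_jY_j$. With $a_+=\max_{k\ge0}a_k$ and $a_-=\min_{k\ge1}a_k>0$, we conclude from \eqref{EqStep} that
\[M_{j+1}\le\big(L^{1+a_+-ma_-}+o(1)\big)M_j .\]
Here $m$ is arbitrarily large. Hence, for each $q$, the norms $\|Y_j-V_j\|_q$ and $\|H_j-\Id\|_q$ decay faster than any exponential in $j$. Conjugation by $Q^j$ costs only an exponential factor, so $\sum_j\|\hat H_j-\Id\|_q<\infty$ for all $q$. Therefore $\mathcal H_j$ converges in $C^\infty$ to a local diffeomorphism $H$ with $DH\cdot X=v^*$. It has degree one, so it is a diffeomorphism.
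\end{proof}

By Lemma \ref{LemRot}, the conclusion of Theorem \ref{ThmSmooth} thus holds whenever Assumption \ref{AssuW} can be met.

We can also prove the last sentence of that theorem now. Let $r>d$, and take all $c_i=0$ and all $a_k=a$, where $\frac1{r-1}<a<\frac1{d-1}$. Lemma \ref{LemAvg} and \eqref{EqScale} alone give
\[\|Y_{j+1}\|\le\big(CL^{1-(r-1)a}+C_L(L^{-\kappa j}+\|Y_j\|)\big)\|Y_j\| .\]
So $\|Y_j\|$ decays geometrically once $\|X-v\|_r$ is small, and the proof of Proposition \ref{PropSmooth} applies. The map $f$ enters only through Lemma \ref{LemRot}.

\subsection{Pisot type}
We prove case (3), assuming only $\|f-A\|_r<\delta$ and $X\not\equiv0$. Fix a non-integer $m>d+3$ with $m\chi_{\min}>1+\chi_{\max}$. In this subsection the constants may depend on $m$. We take $L=\lambda^n$ large and then $\delta$ small, and we write $\tilde f=f^n$. The stable space of $B$ is $E'$, and on it $\|B\|=L^{-\chi_{\min}}$ and $\|B^{-1}\|=L^{\chi_{\max}}$. Let $\Phi_t$ be the flow of $X$.

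Write $\|g\|'_q$ for the $C^q$ norm along the planes $x+E'$, and $[g]'_q$ for its top order seminorm. Let $q\in\{r,m\}$. If $F$ has values in $E'$ and $\|F\|'_q\le C_L\delta$, the chain rule gives
\begin{equation}\label{EqLeaf}
[g\circ(B+F)]'_q\le(CL^{-q\chi_{\min}}+C_L\delta)\|g\|'_q .
\end{equation}

\emph{Step 1. Straightening the stable foliation.}
By structural stability, $h\circ\tilde f=B\circ h$ for a homeomorphism $h$ homotopic to $\Id$. Since $D\tilde f^{-l}X=L^{-l}X\circ\tilde f^{-l}$, the field $X$ is tangent to the one-dimensional unstable foliation.

It has no zeros. Indeed, if $X(x)=0$, then $X$ vanishes on the orbit of $x$. For $y$ in the unstable leaf of $x$ we get $|X(\tilde f^{-l}y)|=O((L-1)^{-l})$. Hence $|X(y)|=O(L^{-l}(L+1)^l(L-1)^{-l})$, which tends to $0$. The leaf is dense, so $X\equiv0$, a contradiction.

Thus $h\Phi_th^{-1}$ is a special flow over a minimal translation of $\T^{d-1}$, and $\Phi_t$ is minimal and uniquely ergodic. On $\R^d$ put $c(x,t)=h(\Phi_tx)-h(x)\in E_0$. Then $c(x,t)/t\to v^*$ uniformly as $|t|\to\infty$, and $c(x,t)=L^{-l}c(\tilde f^lx,L^lt)$. Therefore $c(x,t)=tv^*$, and $v^*\ne0$.

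The level sets of $\pi_0h$ are the stable leaves, which are smooth and transverse to $X$. As $\pi_0h\circ\Phi_t=\pi_0h+tv^*$, the function $\pi_0h$ is a smooth submersion. By the stable manifold theorem, the leaves are graphs over $E'$ of functions whose derivatives are bounded in $C^{r-1}$ by $C_L$. So $\pi_0h+\pi'$ defines a smooth diffeomorphism of $\T^d$. After conjugating by it we have
\[\pi_0X=v^*,\qquad \tilde f=B+F,\qquad F(\T^d)\subset E',\qquad \|F\|'_r\le C_L\delta .\]

\emph{Step 2. Making $F$ small in $C^m$ along the leaves.}
This step is a variant of non-stationary linearization \cite{GK}. Let $J$ be convolution along $E'$ with a smooth compactly supported kernel that reproduces polynomials of degree less than $r$. Then $\|g-Jg\|'_r\le C[g]'_r$, and $\|Jg\|'_q\le C_q\|g\|_0$ for all $q$. For continuous $\gamma:\T^d\to E'$ with $\|\gamma\|'_r<\infty$, put
\[Z=F+\gamma\circ\tilde f,\qquad \mathcal T\gamma=B^{-1}\big(Z-(JZ)\circ(\Id+\gamma)\big).\]
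By \eqref{EqLeaf}, the linear map $\gamma\mapsto B^{-1}(\Id-J)(\gamma\circ\tilde f)$ has norm at most $CL^{\chi_{\max}-r\chi_{\min}}+C_L\delta\le1/4$. The term $B^{-1}(JZ-(JZ)\circ(\Id+\gamma))$ vanishes at $\gamma=0$, and its Lipschitz constant on the ball of radius $R\le1$ is at most $C_L(\delta+R)$. So $\gamma_l=\mathcal T^l0$ converges to a fixed point $\gamma$, and $\|\gamma_l\|'_r\le C_L\delta$ for all $l$.

Each $\gamma_l$ is smooth. For an integer $q>r$, the chain rule gives
\[[\gamma_{l+1}]'_q\le\big(CL^{\chi_{\max}}(L^{-\chi_{\min}}+C_L\delta)^q+C_L\delta\big)[\gamma_l]'_q+K_q .\]
Here $C$ and $C_L$ do not depend on $q$, while $K_q$ depends on $q$, on $\tilde f$ and on a bound for $\|\gamma_l\|'_{q-1}$. The coefficient is at most $1/2$ for all $q>r$. By induction on $q$, the $\gamma_l$ are bounded in every $\|\cdot\|'_q$. Hence all derivatives of $\gamma$ along $E'$ exist and are bounded.

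The homeomorphism $\Psi=\Id+\gamma$ is a diffeomorphism of each plane $x+E'$. The equation $\mathcal T\gamma=\gamma$ says that
\[\Psi\tilde f\Psi^{-1}=B+\bar F,\qquad\text{where }\bar F=JZ,\quad\|\bar F\|'_m\le C_L\delta .\]

\emph{Step 3. A bound for all times.}
Write $\bar\Phi_t=\Psi\Phi_t\Psi^{-1}=\Id+tv^*+u_t$, where $u_t$ has values in $E'$. The group relations become
\begin{gather}
u_{t+s}=u_t+u_s\circ\bar\Phi_t,\label{EqCoc}\\
u_{Lt}\circ(B+\bar F)=Bu_t+\bar F\circ\bar\Phi_t-\bar F.\label{EqSelf}
\end{gather}
Put $U(T)=\sup_{0\le t\le T}\|u_t\|'_m$. By interpolation, $U(T)\to0$ as $T\to0$. Since $B$ contracts $E'$, iterating \eqref{EqSelf} gives $\|u_t\|_0\le C_L\delta$ for all $t\ge0$.

By \eqref{EqCoc}, there is $\varepsilon_L>0$ such that $U(T)\le\varepsilon_L$ implies $U(LT)\le CL\,U(T)$. For such $T$, solve \eqref{EqSelf} for $u_t$, and use \eqref{EqLeaf} and $\|u_t\|'_m\le C(\|u_t\|_0+[u_t]'_m)$. This gives
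\[U(T)\le\big(CL^{1+\chi_{\max}-m\chi_{\min}}+C_L\delta\big)U(T)+C_L\delta\le\tfrac12U(T)+C_L\delta .\]
Hence $U(T)\le2C_L\delta$, and so $U(LT)\le\varepsilon_L$ if $\delta$ is small. By induction, $U(T)\le\varepsilon_L$ for all $T$.

\emph{Step 4. Smoothness.}
By Step 3, the maps $\Phi_t-\Id-tv^*$, $t\ge0$, are bounded in $\|\cdot\|'_m$. Use the local coordinates $(s,y)\mapsto\Phi_s(y)$, with $y$ in a stable plaque. The identity $\Phi_t(\Phi_sy)=\Phi_s(\Phi_ty)$ then shows that these maps are bounded in $C^{d+3}(\T^d)$. So the averages $\frac1T\int_0^T(\Phi_t-tv^*)\,dt$ converge in $C^{d+2}$, along a sequence $T\to\infty$, to a map $H$ of degree one with $H\circ\Phi_t=H+tv^*$.

The critical set of $H$ is a proper closed subset invariant under a minimal flow. It is therefore empty, and $H$ is a diffeomorphism. A smooth approximation of $H$ carries $X$ to a smooth field arbitrarily $C^{d+1}$-close to $v^*$. The last sentence of Theorem \ref{ThmSmooth}, applied to $(A,v^*)$, completes case (3).

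\subsection{Choice of the weights}\label{SecWeights}
In case (2), we claim that $\zeta(\chi_i-r\chi_k)=0$ for all $i,k\ge1$. If $\chi_k<0$, the argument of $\zeta$ exceeds $1$. If $\chi_k>0$, it is negative. If $\chi_k=0$, it equals $\chi_i\notin(0,1]$. For $i=0$ we use only $\zeta\le1$. So Assumption \ref{AssuW} holds with
\begin{equation}\label{EqW2}
a_0=-1+\tfrac1d,\qquad a_1=\dots=a_p=\tfrac1d,\qquad c_i=0 .
\end{equation}

In case (1), suppose first that $r>r_\alpha$. The inequality $r>\rho_d$ is equivalent to $d-2+\frac1r<r-1$. So we can choose $a$ and $b$ with
\[a>\tfrac1{r-1},\qquad \tfrac ar<b<a,\qquad (d-2)a+b<1 .\]
Put
\begin{equation}\label{EqW1}
a_1=b,\qquad a_k=a\ \ (k\ne1),\qquad c_i=a-a_i .
\end{equation}
Then $\theta>0$. For $k\ge2$ we have $ra_k-a_i-c_i=(r-1)a>1$. For $k=1$ we have $\chi_i-r\chi_1\ge(r-1)\chi_*>1$, so $\zeta$ vanishes, while $ra_1-a_i-c_i=rb-a>0$. Thus Assumption \ref{AssuW} holds.

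Suppose finally that $\rho_d<r\le r_\alpha$. Then $1/\chi_*>d-2$. The $d-1$ numbers $-\chi(\nu)$ have sum $1$ and are at most $\chi_*$, so each is at least $1-(d-2)\chi_*>0$. Hence $\alpha$ is of Pisot type, and
\[\frac{\chi_{\max}}{\chi_{\min}}\le\frac1{r_\alpha-d+1}<\frac1{\rho_d-d+1}=\rho_d<r .\]
So case (3) applies. This proves Theorem \ref{ThmSmooth}.\qed

\section{Proof of Theorem \ref{ThmFinite}}

\subsection{Rigidity}
Let $r>\max(r_\alpha,\rho_d)$, and run the iteration with the weights \eqref{EqW1}. By \eqref{EqNear},
\[\|\hat H_j-\Id\|_1\le C\sum_iL^{j(a-a_i)}\|\pi_iY_j\|=CN_j(Y_j).\]
This is summable by \eqref{EqDecay}. So $\mathcal H_j$ converges in $C^1$ to a diffeomorphism that carries $X$ to $v^*$, and Lemma \ref{LemRot} applies.

Now let $\alpha$ be of Salem type and $r>2$. Replacing $f$ by its inverse if necessary, assume $|\lambda|>1$. Use the weights \eqref{EqW2}. The matrix $W=L^{-1/d}Q^{-1}$ is the identity on $E'$ and contracts $E_0$, and
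\[W^{j+1}D\mathcal H_{j+1}=W\cdot DH_j(Q^{-j}\mathcal H_j)\cdot W^jD\mathcal H_j .\]
By \eqref{EqNear} and \eqref{EqDecay}, for small $\delta$ we get $\|W^jD\mathcal H_j\|_0\le2$ and $\|\pi'\mathcal H_{j+1}-\pi'\mathcal H_j\|_1\le C\|Y_j\|$. So $\pi'\mathcal H_j$ converges in $C^1$ to a submersion $h':\R^d\to E'$, close to $\pi'$, with $Dh'\cdot X=0$.

For the remaining component put $h_0=\lim_l\lambda^{-l}\pi_0f^l$. Since $X_j\to v^*$, the flow of $X$ satisfies $(\Phi_T-\Id)/T\to v^*$ uniformly as $|T|\to\infty$. Together with $f^l\Phi_t=\Phi_{\lambda^lt}f^l$, this gives $h_0\circ\Phi_t=h_0+tv^*$. We have $\|A|_{E'}\|\le1$. So by the Hadamard--Perron theorem \cite[Theorem 6.2.8]{KH}, through each $x\in\R^d$ there is a $C^1$ graph over $E'$, of small slope, whose points $y$ satisfy $|f^lx-f^ly|=o(|\lambda|^l)$. This graph is transverse to $X$, and $h_0$ is constant on it. Hence $h_0$ is $C^1$ and $Dh_0\cdot X=v^*$.

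The map $H=h_0+h'$ has invertible derivative, and $H-\Id$ is periodic. So it is a diffeomorphism of $\T^d$ with $H_*X=v^*$. By Lemma \ref{LemRot}, this proves (1).

\subsection{Counterexamples}
The regularity count here is that of the $C^r$ section theorem \cite{HPS}, which McSwiggen \cite{McS} used in a similar way to construct Denjoy examples on tori.

Assume again $|\lambda|>1$, and let $1<r<r_\alpha$. Choose a trigonometric polynomial $F:\T^d\to E_1$ with $F(0)=0$ and $DF(0)=A\pi_1$, and put $f=A+\varepsilon F$. At the fixed point $0$ we have $|\det Df|=(1+\varepsilon)^{d_1}$. So for small $\varepsilon>0$ the diffeomorphism $f$ is not $C^1$-conjugate to an affine map.

The derivative $Df$ preserves $E_1$. For $w:\T^d\to E_1$, the pair $(f,v+w)$ is an action exactly when
\[w=\mathcal Lw+\varepsilon\lambda^{-1}(\partial_vF)\circ f^{-1},\qquad\text{where }\mathcal Lw=\lambda^{-1}(Df\cdot w)\circ f^{-1}.\]
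For $l\ge1$ we have $\|A^l|_{E_1}\|=|\lambda|^{-l\chi_*}$ and $\|A^{-l}\|=|\lambda|^{l\chi_*}$. So if $\varepsilon$ is small in terms of $l$, the norm of $\mathcal L^l$ on $C^r(\T^d,E_1)$ is at most $C|\lambda|^{l((r-1)\chi_*-1)}$, with $C$ independent of $l$. The exponent is negative, and we fix $l$ so that this bound is below $1/2$. Then $\Id-\mathcal L$ has an inverse that is bounded uniformly in small $\varepsilon$. The equation therefore has a solution with $\|w\|_r=O(\varepsilon)$. This proves (2).

\subsection{The exponent $d$}
Take a totally real number field of degree $d$. By Dirichlet's unit theorem, for every $t$ it has a unit $\lambda$ whose logarithmic embedding lies within a fixed distance of $t(d-1,-1,\dots,-1)$. For large $t$ this unit has degree $d$, and we let $A$ be its companion matrix. As $t\to\infty$, all $\chi(\nu)$ tend to $-1/(d-1)$, so $r_\alpha\to d$. By (2), for each $r<d$ some $\alpha$ is not rigid in class $C^r$. By (1), every $\alpha$ is rigid in class $C^r$ when $r>d$.

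For $r=d\ge4$ it remains to check that $r_\alpha<d$. Otherwise all eigenvalues other than $\lambda$ have the same modulus $\varrho\neq|\lambda|$. There are at least three of them, so we can pick two, $\nu$ and $\nu'$, with $\nu'\notin\{\nu,\bar\nu\}$. Apply a Galois automorphism sending $\nu$ to $\lambda$ to the identity $\nu\bar\nu=\nu'\bar\nu'$. The right side still has modulus $\varrho^2$, while the left side has modulus $|\lambda|\varrho$ or $|\lambda|^2$. This contradiction proves (3).\qed

\begin{thebibliography}{KLM}
\bibitem[Bo]{Bohr} H. Bohr, \emph{Ein allgemeiner Satz \"uber die Integration eines trigonometrischen Polynoms}, Prace Mat.-Fiz. 43 (1935).
\bibitem[DS]{DS} C. Dong and Y. Shi, \emph{Global rigidity of smooth $\Z\ltimes_\lambda\R$-actions on $\T^2$}, arXiv:2403.10060.
\bibitem[GK]{GK} M. Guysinsky and A. Katok, \emph{Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations}, Math. Res. Lett. 5 (1998).
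\bibitem[Ha]{Ham} R. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. 7 (1982).
\bibitem[He]{Her} M. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979).
\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem[HX]{HX} S. Hurtado and J. Xue, \emph{Global rigidity of some abelian-by-cyclic group actions on $\T^2$}, arXiv:1909.10112.
\bibitem[Ka]{Kar} N. Karaliolios, \emph{Local rigidity of Diophantine translations in higher dimensional tori}, arXiv:1612.05564.
\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.
\bibitem[KLM]{KLM} K. Khanin, J. Lopes Dias and J. Marklof, \emph{Multidimensional continued fractions, dynamical renormalization and KAM theory}, arXiv:math-ph/0509007.
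\bibitem[Ko]{Koch} H. Koch, \emph{A renormalization group for Hamiltonians, with applications to KAM tori}, Ergodic Theory Dynam. Systems 19 (1999).
\bibitem[Kr]{Kra} S. Krantz, \emph{Lipschitz spaces, smoothness of functions, and approximation theory}, Exposition. Math. 1 (1983).
\bibitem[Li]{Liu} Q. Liu, \emph{Local rigidity of certain solvable group actions on tori}, arXiv:1910.13541.
\bibitem[Mc]{McS} P. McSwiggen, \emph{Diffeomorphisms of the $k$-torus with wandering domains}, Ergodic Theory Dynam. Systems 15 (1995).
\bibitem[Pa]{Pau} J. Paulusch, \emph{Linearization of vector fields on the $n$-torus of class $C^n$ with Dini continuous highest derivatives}, arXiv:2611.36224.
\bibitem[P\"o]{Pos} J. P\"oschel, \emph{KAM below $C^n$}, preprint, 2021.
\bibitem[WX]{WX} A. Wilkinson and J. Xue, \emph{Rigidity of some abelian-by-cyclic solvable group actions on $\T^N$}, arXiv:1902.01003.
\end{thebibliography}

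\end{document}
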